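# A short proof of Sell's theorem on cusps of arithmetic hyperbolic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sell determined which flat 3-manifolds occur as cusp cross-sections in each commensurability class of cusped arithmetic hyperbolic 4-manifolds. The known proofs rest on a construction of Long and Reid and on separability theorems of McReynolds. We give a short proof from textbook facts alone. The required manifolds come from explicit congruence groups, which are torsion-free by a trace argument. The arithmetic reduces to asking whether one ternary form represents 3 or 4.

## 1. Introduction

Let $q$ be a rational quadratic form of signature $(n+1,1)$. One sheet $\mathbb H$ of the hyperboloid $q=-1$ is a model of hyperbolic $(n+1)$-space, with isometry group $O^+(q,\mathbb R)$. Let $C(q)$ be the commensurability class of the manifolds $\mathbb H/\Gamma$, where $\Gamma<O^+(q,\mathbb R)$ is torsion-free and commensurable with $O^+(q,\mathbb Z)$. This class is unchanged by a rational change of basis or a positive rational scaling of $q$. A closed flat manifold *occurs in* $C(q)$ if it is homeomorphic to a cusp cross-section of a manifold in $C(q)$.

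We write $\cong$ for rational equivalence of forms and take determinants modulo squares. The Hasse–Witt invariant of $\langle a_1,\dots,a_r\rangle$ at a prime $p$ is the product of Hilbert symbols $\epsilon_p=\prod_{i<j}(a_i,a_j)_p$.

The commensurability classes of cusped arithmetic hyperbolic 4-manifolds are the $C(q)$ with $q$ of signature $(4,1)$. After multiplying $q$ by $|\det q|$, we may assume that $\det q=-1$.

**Theorem** (Sell [Se, Theorems 1.1 and 5.1]). *Let $q$ be a rational form of signature $(4,1)$ and determinant $-1$.*

**(a)** *The 3-torus, the $\frac12$-twist and the Hantzsche–Wendt manifold occur in $C(q)$. So do the four non-orientable closed flat 3-manifolds.*

**(b)** *The $\frac14$-twist occurs in $C(q)$ if and only if $\epsilon_p(q)=1$ for all primes $p\equiv1\pmod 4$.*

**(c)** *The $\frac13$-twist occurs in $C(q)$ if and only if $\epsilon_p(q)=1$ for all primes $p\equiv1\pmod 3$. The same holds for the $\frac16$-twist.*

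**(d)** *There are infinitely many classes $C(q)$ in which none of the $\frac13$-, $\frac14$- and $\frac16$-twists occurs.*

*Whenever an orientable flat manifold occurs, the 4-manifold can be chosen orientable.*

### Previous proofs

Sell obtains the obstructions from torsion and ramification in quaternion algebras, after normalizing $q$ by means of Conway's $p$-excesses. For existence he constructs forms with prescribed Hasse–Witt invariants. He then applies Long–Reid [LR] to get an orbifold, and McReynolds [M2] to get a manifold.

The simplest proof I know of is due to McCoy and Sell [MS]. They show, in every dimension, that a flat manifold occurs in $C(q)$ exactly when $q\cong f\oplus\langle1,-1\rangle$ for a rational form $f$ preserved by its holonomy. They recover the classification by finding the invariants of such forms. Grimbert, McCoy and Sell [GMS] carry this analysis through flat manifolds of dimension 6.

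The existence half of the McCoy–Sell criterion again rests on [LR] and [M2]. The key result of [M2] is that a torsion-free, virtually unipotent subgroup of $GL_r(\mathbb Z)$ lies in a torsion-free subgroup of finite index. Its proof uses:

- the separability theorem of [M1];
- the finiteness of the number of conjugacy classes of torsion elements of $GL_r(\mathbb Z)$;
- a finiteness lemma for semisimple parts;
- Jordan decomposition and compactness in $p$-adic closures.

### What is new

The theorem is Sell's, and the contribution here is the proof.

1. **No separability theorem is needed.** Proposition 2 replaces the use of [LR], [M1] and [M2] by half a page of matrix arithmetic, valid in every dimension. McReynolds also ends with a congruence group of the kind we use, but at an unspecified level obtained by compactness. We name the level and check torsion-freeness directly. For 4-manifolds, level 144 works for every class and every cusp type that occurs in it. This check, Step 3 below, is the main new point.

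2. **One criterion gives both directions of (b) and (c).** Lemma 3 reduces them to whether a ternary form represents $4$ or $3$. We need no quaternion algebras, no $p$-excesses and no construction of forms with prescribed invariants.

The other ingredients are known. The matrices (1) appear, in various coordinates, in [LR], [Se] and [MS]. Reduction modulo an integer is used in [LR] to control the cusp stabilizer. Lemma 1 is a shortened form of an argument in [MS, §4]. The barycentre in Step 1 is classical in the theory of crystallographic groups, and the trace observation $(*)$ is familiar from proofs of the lemmas of Minkowski and Selberg.

### Standard facts used

**(F1) Flat manifolds** [W, Chapter 3]. A closed flat $n$-manifold is $\mathbb R^n/\Pi$, where $\Pi$ is a *Bieberbach group*, that is, a discrete, cocompact, torsion-free group of Euclidean isometries. The translations in $\Pi$ form a normal subgroup of finite index, which we identify with a lattice $T\subset\mathbb R^n$. The *holonomy group* $\Pi/T$ is the group of linear parts. It preserves $T$, and its isomorphism type depends only on the abstract group $\Pi$.

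The 3-torus has trivial holonomy. The $\frac1k$-twist ($k=2,3,4,6$) has holonomy $\mathbb Z/k$, generated by a rotation through $2\pi/k$. The Hantzsche–Wendt manifold has holonomy $(\mathbb Z/2)^2$. The four non-orientable flat 3-manifolds have holonomy $\mathbb Z/2$ or $(\mathbb Z/2)^2$.

**(F2) Cusps** [BH], [R, Chapter 12]. A manifold $\mathbb H/\Gamma$ in $C(q)$ has finite volume. Its cusps correspond to the $\Gamma$-orbits of null lines fixed by parabolic elements of $\Gamma$. The stabilizer of such a line acts as a Bieberbach group on each horosphere centred there, and the quotient is the cusp cross-section. Changing the horosphere rescales the flat metric.

**(F3) Quadratic forms** [S, Chapter IV, §§2.2 and 3.2]. By the Hasse–Minkowski theorem, a rational form represents $c\in\mathbb Q^\times$ if and only if it does so over $\mathbb R$ and every $\mathbb Q_p$, and an indefinite rational form of rank 5 has a nonzero rational null vector. A nondegenerate ternary form $f$ over $\mathbb Q_p$ fails to represent $c\neq0$ exactly when $-c\det f$ is a square and $\epsilon_p(f)\ne(-1,-\det f)_p$.

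We also use the elementary rules for Hilbert symbols and, in (d), the existence of infinitely many primes congruent to $1$ modulo $12$.

## 2. Coordinates at a cusp

For a positive definite form $f(x)=x^{\mathsf T}Fx$ on $\mathbb R^n$, with $F$ symmetric, put
$$Q_f(s,x,t)=f(x)-st,\qquad u=(1,0,0),$$
and take the sheet on which $t>0$. The form $Q_f$ is equivalent to $f\oplus\langle1,-1\rangle$.

Let $L$ be a null line of $q$ defined over $K=\mathbb Q$ or $\mathbb R$. Splitting off a hyperbolic plane containing $L$ gives coordinates over $K$ in which $q=Q_f$ for some $f$, and $L=\mathbb Ru$.

The horosphere $\mathcal H=\{(f(x)+1,x,1):x\in\mathbb R^n\}$ is centred at $\mathbb Ru$, and the coordinate $x$ identifies it isometrically with $(\mathbb R^n,f)$. Its isometry $x\mapsto Ax+v$ is induced by
$$[A,v]=\begin{pmatrix}1&2v^{\mathsf T}FA&f(v)\\0&A&v\\0&0&1\end{pmatrix}\in O^+(Q_f,\mathbb R).\tag{1}$$
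Conversely, an element of $O^+(Q_f,\mathbb R)$ fixing $u$ preserves $t$, which is a multiple of the pairing with $u$. It therefore acts isometrically on $\mathcal H$, and it has the form (1) because $\mathcal H$ spans $\mathbb R^{n+2}$. We thus identify the stabilizer of $u$ with the isometry group of $(\mathbb R^n,f)$.

**Lemma 1.** *Given a cusp of a manifold $\mathbb H/\Gamma$ in $C(q)$, there are rational coordinates in which $q=Q_f$ and the cusp group is a Bieberbach group of $(\mathbb R^n,f)$ with $\mathbb QT=\mathbb Q^n$.*

*Proof.* Let $L$ be a null line representing the cusp. By commensurability, every element of $\Gamma$ has a positive power that is a rational matrix. So the stabilizer of $L$ contains a nontrivial translation $g$ that is a rational matrix.

In real coordinates adapted to $L$ we have $g=[I,v]$, and (1) gives
$$(g-I)^2(s,x,t)=(2f(v)t,0,0).$$
Hence $L$ is the image of $(g-I)^2$, so $L$ is rational.

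Now take rational coordinates adapted to $L$. For each $v\in T$, some power $[I,v]^k=[I,kv]$ with $k\geq1$ is rational, so $v\in\mathbb Q^n$. Since $T$ is a lattice, $\mathbb QT=\mathbb Q^n$. ∎

## 3. Building a manifold with a given cusp

**Proposition 2.** *Let $f$ be a positive definite rational form, and let $\Pi$ be a Bieberbach group of $(\mathbb R^n,f)$ with $\mathbb QT=\mathbb Q^n$. Then some manifold in $C(Q_f)$ has a cusp with cross-section similar to $\mathbb R^n/\Pi$. This manifold can be chosen orientable if $\mathbb R^n/\Pi$ is orientable.*

*Proof.* **Step 1: the group.** Let $m=[\Pi:T]$. Choose coset representatives $\pi_1,\dots,\pi_m$ and put $o=\frac1m\sum_i\pi_i(0)$. Every $\pi\in\Pi$ permutes the points $\pi_i(0)$ modulo $T$, and affine maps preserve barycentres. Hence $\pi(o)-o\in\frac1mT$.

Move the origin to $o$, and use a basis of $\frac1mT$ as the basis of $\mathbb Q^n$. Now
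$$T=m\mathbb Z^n,$$
and every element of $\Pi$ is $x\mapsto Ax+v$ with $A\in GL_n(\mathbb Z)$ and $v\in\mathbb Z^n$. Multiply $f$ by the square of an integer to make $F$ integral. These changes preserve the rational equivalence class of $f$ and the similarity class of $\mathbb R^n/\Pi$. By (1), $\Pi$ is now a subgroup of $G=O^+(Q_f,\mathbb Z)$.

Let $N$ be any multiple of $m^2$ with $N>2(n+2)$, and define
$$\Gamma=\{\gamma\in G:\ \gamma\equiv\pi \pmod N\ \text{ for some }\pi\in\Pi\}.$$
This is a subgroup of finite index in $G$, and it contains $\Pi$. We use the following observation.

> $(*)$ An $r\times r$ integer matrix of finite order, with $r\le n+2$ and trace congruent to $r$ modulo $N$, is the identity.

Indeed, its trace is a sum of $r$ roots of unity, so it differs from $r$ by at most $2r<N$. The trace therefore equals $r$, and every eigenvalue is $1$. A matrix of finite order is diagonalizable, so $(*)$ follows.

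**Step 2: the stabilizer of $\mathbb Ru$ in $\Gamma$ is $\Pi$.** Suppose that $\gamma\in\Gamma$ and $\gamma u=\lambda u$. Both $\lambda$ and $\lambda^{-1}$ are integers, and they are positive because $\gamma$ preserves the sheet. So $\lambda=1$ and $\gamma=[A,v]$.

After multiplying by an element of $\Pi$, we may assume that $\gamma\equiv I\pmod N$. The matrix $A$ lies in the finite group $O(f,\mathbb Z)$, so $A=I$ by $(*)$. Also $v\in N\mathbb Z^n\subset T$. Hence $\gamma\in\Pi$.

**Step 3: $\Gamma$ is torsion-free.** Let $\gamma\in\Gamma$ have finite order, and choose $\pi=[A,v]\in\Pi$ with $\gamma\equiv\pi\pmod N$.

Since $\Pi/T$ has order $m$, the power $\pi^m$ is a translation $[I,w]$. Translations have trace $n+2$, so $(*)$ gives $\gamma^m=I$. Therefore $\pi^m\equiv I\pmod N$, and
$$w\in N\mathbb Z^n\subset m^2\mathbb Z^n=mT.$$
So the translation $\tau=[I,w/m]$ belongs to $\Pi$.

As $\pi$ commutes with $\pi^m$, we have $Aw=w$. Thus $\pi$ also commutes with $\tau$, and $(\pi\tau^{-1})^m=\pi^m\tau^{-m}=I$. But $\Pi$ is torsion-free, so $\pi=\tau$. Then $\gamma$ is itself congruent to a translation, and $(*)$ gives $\gamma=I$.

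**Conclusion.** By Step 3, $\mathbb H/\Gamma$ is a manifold in $C(Q_f)$. By Step 2 and (F2), it has a cusp with cross-section $\mathcal H/\Pi$. If $\Pi$ preserves orientation, then $\det\gamma\equiv1\pmod N$ for every $\gamma\in\Gamma$. Since $\det\gamma=\pm1$ and $N>2$, this gives $\det\gamma=1$, so $\mathbb H/\Gamma$ is orientable. ∎

For $n=3$ we have $m\in\{1,2,3,4,6\}$, so $N=144$ is always allowed.

## 4. The arithmetic condition

**Lemma 3.** *Let $d\in\{3,4\}$. Suppose that $q\cong Q_f$, where $f$ is a positive definite rational ternary form and $\det q=-1$. The following are equivalent:*

1. *$f\cong\langle a,da,b\rangle$ for some positive rationals $a,b$;*
2. *$f$ represents $d$ over $\mathbb Q$;*
3. *$\epsilon_p(q)=1$ for all primes $p\equiv1\pmod d$.*

*Proof.* Since $q\cong f\oplus\langle1,-1\rangle$, we have
$$\det f=1,\qquad \epsilon_p(q)=\epsilon_p(f)\,(\det f,-1)_p=\epsilon_p(f).\tag{2}$$

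If $f\cong\langle a,da,b\rangle$, then $\det f=1$ forces $b=d$ modulo squares, so $f$ represents $d$. Conversely, if $f$ represents $d$, then $f\cong\langle a,c,d\rangle$ for some $a,c>0$, and $\det f=1$ forces $c=da$ modulo squares. So conditions 1 and 2 are equivalent.

The form $f$ represents $d$ over $\mathbb R$. By (F3), it does so over $\mathbb Q$ if and only if $\epsilon_p(f)=(-1,-1)_p$ at every prime $p$ for which $-d$ is a square in $\mathbb Q_p$.

These primes are exactly the $p\equiv1\pmod d$. For $p\nmid 2d$ this is the usual evaluation of $\left(\frac{-1}{p}\right)$ and $\left(\frac{-3}{p}\right)$. For the remaining primes, neither $-4$ nor $-3$ is a square in $\mathbb Q_2$, and $-3$ is not a square in $\mathbb Q_3$. Every prime $p\equiv1\pmod d$ is odd, so $(-1,-1)_p=1$. By (2), conditions 2 and 3 are equivalent. ∎

## 5. Proof of the theorem

By (F3), $q$ has a rational null line. So $q\cong Q_f$ for some positive definite rational ternary form $f$.

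Let $B=\mathbb R^3/\Pi$ be a closed flat 3-manifold. The group $\Pi$ remains a Bieberbach group if we replace the metric by any other positive definite form preserved by the holonomy. Proposition 2, applied in a basis of $\mathbb QT$, therefore gives:

> $(\dagger)$ If $\mathbb QT$ carries a holonomy-invariant rational form equivalent to $f$, then $B$ occurs in $C(q)$. The 4-manifold can be chosen orientable if $B$ is.

**Part (a).** In these cases the holonomy group consists of commuting maps whose squares are the identity. In a suitable basis of $\mathbb QT$, they are all diagonal with entries $\pm1$. They then preserve every diagonal form, and in particular a diagonalization of $f$. Apply $(\dagger)$.

**Parts (b) and (c).** Let $B$ be the $\frac1k$-twist with $k\in\{3,4,6\}$, equipped with any flat metric. Its holonomy is generated by a rotation $A$ through $\theta=2\pi/k$. Put
$$d=4\sin^2\theta=\begin{cases}4&\text{if }k=4,\\3&\text{if }k=3\text{ or }6.\end{cases}$$

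Since $A$ preserves $\mathbb QT$, we can choose nonzero vectors $e,x\in\mathbb QT$ with $e$ on the axis $\ker(A-I)$ and $x$ in the rotation plane $\operatorname{im}(A-I)$. The vector $y=Ax-A^{-1}x$ lies in that plane, is perpendicular to $x$, and has length $2|x|\sin\theta$. So $x,y,e$ is a basis of $\mathbb QT$ in which the metric is
$$\langle a,da,b\rangle,\qquad a=|x|^2,\quad b=|e|^2.\tag{3}$$

Suppose that $B$ occurs in $C(q)$, and use the metric of the cusp cross-section given by Lemma 1. On $\mathbb QT$ this metric is a rational form $f'$ with $q\cong Q_{f'}$. By (3), $f'$ satisfies condition 1 of Lemma 3. Hence $\epsilon_p(q)=1$ for all $p\equiv1\pmod d$.

Conversely, suppose that $\epsilon_p(q)=1$ for all $p\equiv1\pmod d$. Lemma 3 gives $f\cong\langle a',da',b'\rangle$ with $a',b'$ positive rationals. Start with any flat metric on $B$, and rescale it separately on the rotation plane and on the axis so that (3) becomes $\langle a',da',b'\rangle$. The new metric is still $A$-invariant, so $(\dagger)$ applies.

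**Part (d).** We first check that the numbers $\epsilon_p(q)$ depend only on the class $C(q)$. Suppose that $C(q)=C(q')$, where both forms have determinant $-1$. By (a), this class contains a manifold with a cusp. Apply Lemma 1 to that cusp twice, obtaining $q\cong Q_g$ and $q'\cong Q_{g'}$.

Up to scale, $g$ and $g'$ are both the metric of the cross-section on $\mathbb QT$. Thus $g'\cong cg$ for some $c>0$, and $c$ is rational because both forms take rational values on $\mathbb QT$. By (2), both have determinant $1$. So $c^3$ is a square, and hence so is $c$. Therefore $g\cong g'$ and $q\cong q'$.

Now, for each prime $\ell\equiv1\pmod{12}$, choose a positive quadratic nonresidue $r$ modulo $\ell$ and put
$$q_\ell=\langle r,\ell,r\ell,1,-1\rangle.$$
This form has signature $(4,1)$ and determinant $-1$. We have $(r,\ell)_\ell=-1$ and $(r,r)_\ell=1$, and also $(\ell,\ell)_\ell=(-1,\ell)_\ell=1$. So (2) gives
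$$\epsilon_\ell(q_\ell)=(r,\ell)_\ell\,(r,r\ell)_\ell\,(\ell,r\ell)_\ell=(-1)^3=-1.$$
By (b) and (c), none of the three twists occurs in $C(q_\ell)$.

A given class has $\epsilon_p=-1$ for only finitely many $p$, so it equals $C(q_\ell)$ for only finitely many $\ell$. There are infinitely many primes $\ell\equiv1\pmod{12}$, so we obtain infinitely many classes. ∎

## 6. Two remarks

**An example.** Let $a,b$ be positive integers and let $f=\langle a,a,b\rangle$. Let $\Pi$ be generated by the translations $4\mathbb Z^3$ and the screw motion $(x_1,x_2,x_3)\mapsto(-x_2,x_1,x_3+1)$. This is already in the form required by Step 1, with $m=4$, and we may take $N=16$. So the elements of $O^+(Q_f,\mathbb Z)$ that are congruent modulo $16$ to an element of $\Pi$ form the fundamental group of an orientable hyperbolic 4-manifold with a $\frac14$-twist cusp.

**Higher dimensions.** Lemma 1 and Proposition 2 hold for every $n$, and together they give the criterion of [MS, Theorem 1.1]. Moreover, averaging a positive definite rational form on $\mathbb QT$ over the holonomy group always gives an invariant one. So Proposition 2 alone reproves the theorem of Long–Reid and McReynolds that every closed flat manifold is diffeomorphic to a cusp cross-section of an arithmetic hyperbolic manifold.
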